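\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}

\makeatletter
\renewcommand{\@seccntformat}[1]{{\csname the#1\endcsname}.\hspace{.5em}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf A short proof of the conjectures of Adamchuk and Sun}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
We give a short elementary proof that
\begin{align*}
\sum_{k=1}^{\frac23(p^a-1)}\binom{2k}k\equiv0\pmod{p^2}
\end{align*}
for every odd prime power $p^a\equiv1\pmod3$. This contains Mao's theorem on a
conjecture of Adamchuk, and also the remaining case of a generalization proposed
by Z.-W. Sun.

\section{Introduction}
Partial sums of central binomial coefficients satisfy many congruences modulo the
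square of a prime (see \cite{AZ,Gr,Mao,MT,PS,ST}). A basic example, published by
Sun and Tauraso \cite{ST} in 2011, is
\begin{align}\label{full}
\sum_{k=0}^{p^a-1}\binom{2k}k\equiv\left(\frac{p^a}3\right)\pmod{p^2}.
\end{align}
Here $p$ is an odd prime, $a\in\mathbb{Z}^{+}$, and $\left(\frac{\cdot}{3}\right)$
denotes the Legendre symbol.

A conjecture made by Adamchuk \cite{Ad} in 2006 concerns a shorter sum. It asserts
that
\begin{align*}
\sum_{k=1}^{\frac23(p-1)}\binom{2k}k\equiv0\pmod{p^2}
\end{align*}
whenever $p\equiv1\pmod3$ is prime. Z.-W. Sun proposed an extension to prime
powers, which is recorded in \cite[Conjecture 1.1]{Mao}. In stating it we leave out
$p=3$, for which the upper limit is not an integer.

\begin{conj}\label{sun}
For every prime $p>3$ and every $a\in\mathbb{Z}^{+}$ such that $p\equiv1\pmod3$ or
$a$ is even, $p^2$ divides $\sum_{k=1}^{2(p^a-1)/3}\binom{2k}k$.
\end{conj}

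In 2020, Mao \cite[Theorem 1.2]{Mao} settled the case $p\equiv1\pmod3$ for all $a$,
and with it Adamchuk's conjecture. He subtracts the sum from \eqref{full} and
reduces the resulting tail to a sum of the terms $\binom{2k}k/(3k+1)$. That sum is
then evaluated modulo $p$ by means of hypergeometric transformations, the $p$-adic
gamma function and Lehmer's congruences for harmonic numbers. For $a=1$, Mao and
Tauraso \cite{MT} streamlined the method and applied it to further sums. Their
argument also depends on the $p$-adic gamma function, and on hypergeometric
identities found by computer.

Our purpose is to prove the whole of Conjecture \ref{sun} from the binomial theorem,
without \eqref{full} or any of these tools.

\begin{thm}\label{main}
Suppose that $p$ is an odd prime, $a\in\mathbb{Z}^{+}$ and $p^a\equiv1\pmod3$. Then
\begin{align*}
\sum_{k=1}^{\frac23(p^a-1)}\binom{2k}k\equiv0\pmod{p^2}.
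\end{align*}
\end{thm}

As far as we know, the case $p\equiv2\pmod3$ with $a$ even is new. The theorem comes
from an exact identity in which no prime appears. As usual, $[x^k]F(x)$ stands for
the coefficient of $x^k$ in the power series expansion of $F(x)$ at $x=0$.

\begin{thm}\label{identity}
Every $n\in\mathbb{Z}^{+}$ satisfies
\begin{align}\label{square}
\frac32\sum_{k=1}^{4n}\binom{2k}k
=[x^{4n}]\frac{\big((1+x)^{6n+1}-1\big)^2}{(1+x)^{4n}(1+x+x^2)}.
\end{align}
\end{thm}

The idea of writing a sum of central binomial coefficients as one coefficient of a
rational function with denominator $1+x+x^2$, and then applying
$(1+x)^p\equiv1+x^p\pmod p$, is taken from Chen, Hou and Zeilberger \cite{CHZ} and
Apagodu and Zeilberger \cite{AZ}, who used it for sums over $0\leq k<rp$ modulo $p$.
In particular, formula \eqref{first} below is essentially the first step in the
proof of \cite[Proposition 1]{AZ}. Elementary proofs modulo $p^2$ for those ranges
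can be found in \cite{Gr}. What we add is the identity \eqref{square}, whose squared
numerator turns a congruence modulo $p$ into one modulo $p^2$.

Section 2 contains the proof of Theorem \ref{identity}, and in Section 3 we deduce
Theorem \ref{main} from it.

\section{Proof of Theorem \ref{identity}}
Put
$$
D=1+x+x^2\qquad\text{and}\qquad S_N=\sum_{k=1}^N\binom{2k}k.
$$
Expanding the square in \eqref{square} produces three terms. We evaluate them with
the help of three ways of writing $D$:
$$
D=(1+x)^2-x=1+x(1+x)=(1+x)+x^2.
$$

\begin{lem}\label{telescope}
If $N\geq0$ is an integer, then
\begin{align}
[x^N]\frac{(1+x)^{2N+2}}{D}&=1+S_N,\label{first}\\
(-1)^N[x^N]\frac{(1+x)^{-N}}{D}&=1+\frac12S_N.\label{second}
\end{align}
\end{lem}

\begin{proof}
Call the left-hand sides $u_N$ and $v_N$, so that $u_0=v_0=1$. Let $k\geq1$. Since
$[x^{k-1}]F(x)=[x^k]\,xF(x)$, we have
$$
u_k-u_{k-1}=[x^k]\,(1+x)^{2k}\,\frac{(1+x)^2-x}{D}=\binom{2k}k
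$$
and
\begin{align*}
v_k-v_{k-1}&=(-1)^k[x^k]\,(1+x)^{-k}\,\frac{1+x(1+x)}{D}\\
&=(-1)^k\binom{-k}k=\binom{2k-1}k=\frac12\binom{2k}k.
\end{align*}
Summing over $k=1,\ldots,N$ gives both formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
The right-hand side of \eqref{square} equals
\begin{align}\label{three}
[x^{4n}]\frac{(1+x)^{8n+2}}D-2\,[x^{4n}]\frac{(1+x)^{2n+1}}D
+[x^{4n}]\frac{(1+x)^{-4n}}D.
\end{align}
By Lemma \ref{telescope} with $N=4n$, the first term is $1+S_{4n}$ and the last is
$1+\frac12S_{4n}$. As $2n+1$ is odd, $D=(1+x)+x^2$ divides
$(1+x)^{2n+1}+(x^2)^{2n+1}$, and the quotient is a monic polynomial of degree $4n$.
The series $x^{4n+2}/D$ has no term in $x^{4n}$, so
$$
[x^{4n}]\frac{(1+x)^{2n+1}}D=[x^{4n}]\frac{(1+x)^{2n+1}+x^{4n+2}}D=1.
$$
Hence \eqref{three} equals $(1+S_{4n})-2+\big(1+\frac12S_{4n}\big)=\frac32S_{4n}$.
\end{proof}

\section{Proof of Theorem \ref{main}}
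\begin{proof}[Proof of Theorem \ref{main}]
Since $p^a$ is odd and $p^a\equiv1\pmod3$, we may write $p^a=6n+1$ with
$n\in\mathbb{Z}^{+}$, and then $\frac23(p^a-1)=4n$. Applying
$(1+x)^p\equiv1+x^p\pmod p$ repeatedly, we get
$$
(1+x)^{6n+1}-1=pf(x)+x^{6n+1}\quad\text{for some }f(x)\in\mathbb{Z}[x].
$$
Substitute this into \eqref{square}. Because $6n+1>4n$, the term $x^{6n+1}$ does not
affect the coefficient of $x^{4n}$, and therefore
$$
3\sum_{k=1}^{4n}\binom{2k}k=2p^2\,[x^{4n}]\frac{f(x)^2}{(1+x)^{4n}(1+x+x^2)}.
$$
The denominator on the right lies in $\mathbb{Z}[x]$ and has constant term $1$, so
the fraction is a power series with integer coefficients. Thus $p^2$ divides the
left-hand side. As $p\neq3$, the theorem follows.
\end{proof}

\end{document}
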